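# The Sharp Tightness Threshold for Semidefinite Phase and Orthogonal Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum likelihood estimation of $n$ phases, or $n$ orthogonal matrices, from noisy pairwise comparisons is nonconvex, yet its semidefinite relaxation often solves it exactly. For Gaussian noise of level $\sigma$ this is known when $\sigma\le c\sqrt{n/\log n}$. It has been open whether the logarithm is necessary and where exactness ends. We settle both questions for $O(d)$ and $U(d)$, for every fixed $d$, throughout the regime $\sigma=o(\sqrt n)$. First, we reduce exactness to an eigengap for a matrix with data-dependent dual weights, and we determine the smallest weights. Second, we find the asymptotic probability of exactness. The threshold is $\sqrt{n/\log n}$ for $U(d)$ and $\sqrt{n/(2\log n)}$ for $O(d)$. Third, we resolve the critical window. For phases, if $n/\sigma^2=\log n-\log\log n+t$, the probability of exactness tends to $\exp(-c_0e^{-t})$ with the explicit constant $c_0=0.4658\ldots$.

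## 1. Introduction

Synchronization is the problem of estimating group elements $z_1,\dots,z_n$ from noisy observations of the ratios $z_iz_j^{-1}$. For compact matrix groups and Gaussian noise, the maximum likelihood estimator (MLE) maximizes a quadratic form over a nonconvex set. Following Singer (2011), one usually solves a semidefinite relaxation instead. The relaxation is often *tight*: it returns the MLE exactly, even though the MLE differs from the truth. Bandeira, Khoo and Singer (2014) posed the explanation of this kind of behavior as an open problem. Two questions arise: how much noise can tightness withstand, and what causes it to fail?

For phases, Bandeira, Boumal and Singer (2017) proved tightness for $\sigma\le cn^{1/4}$. Their experiments suggested that it persists to order $\sqrt n$, possibly up to logarithms. Zhong and Boumal (2018) reached $\sigma\le c\sqrt{n/\log n}$, and Ling (2022) obtained the same order for $O(d)$ with $d$ fixed. At higher noise, Zhang (2024) bounded the normalized distance between the relaxation and the MLE by $\exp(-cn/\sigma^2)$. Gao and Zhang (2022) showed that the relaxation is asymptotically minimax for phases whenever $\sigma=o(\sqrt n)$. For $O(1)=\{\pm1\}$, Bandeira (2018) located the threshold for recovery of the truth at $\sqrt{n/(2\log n)}$. Javanmard, Montanari and Ricci-Tersenghi (2016) studied $\sigma\asymp\sqrt n$ by nonrigorous methods.

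For continuous groups, the existing tightness theorems give only sufficient conditions. To our knowledge, failure of tightness has not been proved for any $\sigma=o(\sqrt n)$, so even the order of the threshold was undetermined. The obstacle is that the dual certificate depends on the MLE, which has no closed form.

We determine the asymptotic probability of tightness. Put $\lambda=\sqrt n/\sigma$, with $\beta=1$ for $O(d)$ and $\beta=2$ for $U(d)$. We prove that whenever $\lambda\to\infty$,

$$
\mathbb P(\text{tight})=\exp\bigl\{-c_{\beta,d}\,n\,\lambda^{\beta(d-2)}e^{-\beta\lambda^2/2}\bigr\}+o(1),
$$

with an explicit constant $c_{\beta,d}$.

A related exactness question arises in the analysis of fair principal components by Xu, Yang and Wood (2026). They view a Fantope relaxation as ordinary PCA for an effective matrix whose weights are chosen by the dual problem. An eigengap at the optimal weights gives exactness, and the local behavior is governed by squared cross-subspace interactions divided by eigenvalue gaps. Synchronization has the same structure, with one matrix weight for each site. They assume the eigengap, whereas we compute the probability that it is present.

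The first contribution is a description of the small weights. Each site feels a nearly Gaussian field from the other sites, and its weight is the modulus of that field plus a reaction term. For phases the reaction is $1/(2\lambda)$. The eigengap requires each weight to exceed a cross-subspace coefficient, which for phases is $1/\lambda$. Tightness therefore fails once a single field falls below the difference of these two numbers.

The second contribution is the threshold itself. The logarithm in the earlier bounds is necessary, and the leading constant does not depend on $d$.

The third contribution is the critical window, which follows from a Poisson limit for the number of sites with small fields.

Several tools come from earlier work. The certificate is that of Bandeira, Boumal and Singer (2017), in block form. Leave-one-out arguments were brought to this problem by Zhong and Boumal (2018), and Zhang (2024) combined them with a truncated phase map. Reaction terms, and their effect on local fields, are familiar from spin-glass physics (Thouless, Anderson and Palmer, 1977; Bray and Moore, 1981). The new technical step is an expansion of the reaction that holds uniformly over all small sets of sites.

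Section 2 gives the formulation and its spectral characterization. Section 3 studies the dual weights, Section 4 derives the threshold, and Section 5 discusses its scope. All proofs are in the Supplementary Material.

## 2. Synchronization: Formulation and Spectral Characterization

### 2.1. The model

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$, $\beta=\dim_{\mathbb R}\mathbb F$, and $\mathbb G=\{U\in\mathbb F^{d\times d}:U^*U=I\}$. A *standard Gaussian matrix* has independent centered Gaussian entries with $\mathbb E|g_{ab}|^2=1$, circularly symmetric if $\mathbb F=\mathbb C$. For unknown $z_i\in\mathbb G$ we observe

$$
z_iz_j^*+\sigma W_{ij},\qquad 1\le i<j\le n,
$$

where the $W_{ij}$ are independent standard Gaussian $d\times d$ matrices. Set $W_{ji}=W_{ij}^*$ and $W_{ii}=0$.

Conjugation by $\operatorname{diag}(z_i)$ preserves the law of $W$ and both feasible sets below, so we take $z_i=I$. Let $\mathbf 1\in\mathbb F^{nd\times d}$ be the stack of $n$ identity blocks. After rescaling, the data matrix is

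$$
Y=\frac\lambda n\mathbf 1\mathbf 1^*+G,\qquad G=\frac W{\sqrt n},\qquad \lambda=\frac{\sqrt n}\sigma .
$$

An MLE is a maximizer $\hat x$ of $\operatorname{tr}(x^*Yx)$ over stacks $x\in\mathbb G^n$.

Subscripts refer to $d\times d$ blocks. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $s(\cdot)$ for the smallest singular value.

### 2.2. The Fantope relaxation and the effective matrix

The semidefinite relaxation is

$$
\max\{\operatorname{tr}(YX):X\succeq0,\ X_{ii}=I\text{ for all }i\}.\tag{2.1}
$$

It is *tight* if its value equals $\operatorname{tr}(\hat x^*Y\hat x)$.

For feasible $X$, the matrix $X/n$ lies in the Fantope $\{0\preceq H\preceq I,\ \operatorname{tr}H=d\}$. Thus (2.1) is relaxed rank-$d$ PCA in which all sites must be represented equally. Its dual variables are block-diagonal Hermitian matrices $Z$, and the effective matrix is $Y-Z$.

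### 2.3. Spectral characterization

Given an MLE, define its fields and weights by

$$
\hat f=Y\hat x,\qquad \Lambda_i=\hat f_i\hat x_i^*,\qquad \Lambda=\operatorname{diag}(\Lambda_1,\dots,\Lambda_n).
$$

**Proposition 1 (Spectral characterization).** *Each $\Lambda_i$ is positive semidefinite, and $(Y-\Lambda)\hat x=0$. Moreover:*

*(a) If the relaxation is tight, then $\Lambda-G\succeq0$.*

*(b) If $\Lambda-G\succ0$, then the largest eigenvalue of $Y-\Lambda$ is $0$, with multiplicity exactly $d$. In that case $\hat x\hat x^*$ is the unique solution of (2.1).*

Most weights are close to $\lambda I$, while $\|G\|$ is bounded. The eigengap is therefore decided by a few unusually small weights.

## 3. Local Theory for the Dual Weights

From now on $d$ is fixed, $n\to\infty$ and $\lambda\to\infty$. Constants $c,C$ depend only on $d$, and "whp" means with probability tending to one. Put $d_*=d-1$ if $\mathbb F=\mathbb R$ and $d_*=d$ if $\mathbb F=\mathbb C$. Define

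$$
L=\frac{\beta\lambda^2}2,\qquad \kappa=\frac{d_*}{2\lambda},\qquad \rho_*=d-\frac{d_*}2,\qquad \theta_0=\lambda-\frac{d_*}{4\lambda}.
$$

Note that $\kappa+\rho_*/\lambda=d/\lambda$ and $\kappa\le\rho_*/\lambda$.

### 3.1. Regularized fixed points and cavity fields

Let $K_0=3\sqrt d$ and $K=8K_0$. Fix a smooth odd function $\varphi$ with $0\le\varphi'\le2/K$ and $\varphi=1$ on $[K,\infty)$. Let $\psi$ apply $\varphi$ to the singular values of a $d\times d$ matrix, and let it act blockwise on stacks. When $s(f)\ge K$, the matrix $\psi(f)$ is the polar factor of $f$.

For $S\subsetneq[n]$, write $G^S=G_{S^cS^c}$. If $\|G^S\|\le K_0$, the equation

$$
x=\psi(a+G^Sx)
$$

has a unique solution $x=\mathcal X^S(a)$ for each stack $a$ indexed by $S^c$ (Lemma S3). Otherwise set $\mathcal X^S=0$.

For $\theta\in\mathbb F^{d\times d}$, put $x^S(\theta)=\mathcal X^S(\mathbf 1\theta)$, extended by zero on $S$. The *cavity fields* are

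$$
h_i^S(\theta)=\theta+\sum_{l\notin S}G_{il}\,x^S_l(\theta),\qquad i\in S .
$$

We abbreviate $x(\theta)=x^\varnothing(\theta)$, $f(\theta)=\mathbf 1\theta+Gx(\theta)$ and $h_j(\theta)=h_j^{\{j\}}(\theta)$.

### 3.2. Localization of the small weights

Multiplying $\hat x$ on the right by an element of $\mathbb G$ does not change $\Lambda$. We use this freedom to make $\hat m=n^{-1}\sum_i\hat x_i$ positive semidefinite. With $\hat\theta=\lambda\hat m$ we have $\hat f=\mathbf 1\hat\theta+G\hat x$.

For a sufficiently large constant $C_1$, put

$$
\eta=C_1\bigl(\lambda^{-2}+\lambda^{-1}n^{-1/4}\bigr)=o(1/\lambda),\qquad
\Theta=\{\theta:\|\theta-\theta_0I\|_F\le\eta\}.
$$

Define

$$
B=\{j:s(f_j(\theta))\le2K\text{ for some }\theta\in\Theta\},\qquad
\hat S=B\cup\{j:s(\Lambda_j)<K\}.
$$

**Proposition 2 (Localization).** *Whp, $\hat\theta\in\Theta$ and $|\hat S|\le ne^{-0.9L}$.*

If $ne^{-0.9L}<1$, then whp $\hat S$ is empty and $\Lambda-G\succ0$. The remaining case is covered by the following condition.

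**Assumption 1.** $ne^{-0.9L}\ge1$. In particular, $\lambda^2\le C\log n$.

### 3.3. Two response coefficients

Fix the sites in $S$ at values $u$ and let the other sites adjust. The resulting fields on $S$ are

$$
F^S(\theta,u)=\mathbf 1\theta+G_{SS}u+G_{SS^c}\,\mathcal X^S(\mathbf 1\theta+G_{S^cS}u).
$$

Let $\omega(t)=\{(t/n)\log(en/t)\}^{1/2}$, which is increasing on $(0,n]$.

**Proposition 3 (Response under the group constraint).** *Under Assumption 1, whp the following holds simultaneously for all $\theta\in\Theta$, all $S$ with $1\le|S|\le n/\lambda$, and all $u$ with $\max_i\|u_i\|\le1$:*

$$
F_i^S(\theta,u)=h_i^S(\theta)+\kappa u_i+a_i+r_i,\qquad i\in S,
$$

*where $\max_i\|a_i\|_F\le C\lambda^{-2}$ and $\sum_{i\in S}\|r_i\|_F^2\le C|S|\,\omega(|S|)^2$.*

Because the expansion is uniform, it applies to the random set $\hat S$ and to the values taken there by the MLE. The MLE need not be unique or stable.

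**Proposition 4 (Response in the relaxation).** *Under Assumption 1, whp the following holds with $S=\hat S$. The matrix $\Lambda_{S^cS^c}-G^S$ is positive definite. If $S\ne\varnothing$, its Schur complement in $\Lambda-G$ equals*

$$
\Lambda_{SS}-\frac d\lambda I+o(1/\lambda)
$$

*in operator norm.*

The coefficient $d/\lambda$ exceeds $\kappa$. Under the group constraint, the other sites can respond only in directions tangent to $\mathbb G$. In the relaxation they can also move into additional dimensions.

## 4. The Tightness Threshold

### 4.1. Reduction to Gaussian fields

For a set $T$ of sites, put $Q_T=n^{-1}x^T(\theta_0I)^*x^T(\theta_0I)$, so that $0\preceq Q_T\preceq I$. Let $\xi_1,\dots,\xi_n$ be standard Gaussian matrices, independent of each other and of $G$. Define

$$
\tilde h_j=h_j(\theta_0I)+\xi_j(I-Q_{\{j\}})^{1/2},\qquad
N(\rho)=\#\{j:s(\tilde h_j)\le\rho/\lambda\}.
$$

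The added term is a small correction that makes each $\tilde h_j-\theta_0I$ exactly standard Gaussian.

**Proposition 5 (Small fields decide tightness).** *Fix $\delta\in(0,\rho_*)$. Under Assumption 1, both implications below hold whp.*

*(a) If $N(\rho_*-\delta)>ne^{-1.5L}$, the relaxation is not tight.*

*(b) If $ne^{-1.5L}<1$ and $N(\rho_*+\delta)=0$, then $\Lambda-G\succ0$.*

Let $\mathcal I_1$ be the modified Bessel function of the first kind and order one, and put

$$
c(\rho)=
\begin{cases}
\dfrac{2^{1-d/2}e^{(d-1)/4}}{\Gamma(d/2)}\sinh\rho,&\mathbb F=\mathbb R,\\[3mm]
\dfrac{e^{d/2}}{(d-1)!}\,\rho\,\mathcal I_1(2\rho),&\mathbb F=\mathbb C .
\end{cases}
$$

**Proposition 6 (Counting small fields).** *Fix $\rho>0$, and let $p(\rho)=\mathbb P\{s(\theta_0I+g)\le\rho/\lambda\}$ with $g$ standard Gaussian. Then*

$$
p(\rho)=(1+o(1))\,c(\rho)\,\lambda^{\beta(d-2)}e^{-L}.\tag{4.1}
$$

*Under Assumption 1, for each fixed $q\ge1$, the $q$th factorial moment of $N(\rho)$ is $(1+o(1))\{np(\rho)\}^q$.*

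### 4.2. The probability of tightness

**Theorem 1 (Probability of tightness).** *Fix $\mathbb F$ and $d\ge1$, and suppose $0<\sigma=o(\sqrt n)$. Put*

$$
\mu_n=c(\rho_*)\,n\,\lambda^{\beta(d-2)}e^{-\beta\lambda^2/2},
$$

*where $\rho_*=(d+1)/2$ for $O(d)$ and $\rho_*=d/2$ for $U(d)$. Then*

$$
\mathbb P\{\text{(2.1) is tight}\}=e^{-\mu_n}+o(1).
$$

*The same formula holds for the probability that $\hat x\hat x^*$ is the unique solution of (2.1).*

**Corollary 1 (Threshold and critical window).** *Let $\sigma_c=\{\beta n/(2\log n)\}^{1/2}$ and fix $\varepsilon>0$.*

*(a) If $\sigma\le(1-\varepsilon)\sigma_c$, the relaxation is tight whp.*

*(b) If $(1+\varepsilon)\sigma_c\le\sigma=o(\sqrt n)$, whp it is not tight.*

*(c) If $\beta n/(2\sigma^2)=\log n+\tfrac12\beta(d-2)\log\log n+t$ with $t$ fixed, the probability of tightness tends to*

$$
\exp\bigl\{-c(\rho_*)(2/\beta)^{\beta(d-2)/2}e^{-t}\bigr\}.
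$$

For phase synchronization, $\mathbb G=U(1)$, the window is $n/\sigma^2=\log n-\log\log n+t$. The limit there is $\exp\{-\tfrac12\sqrt e\,\mathcal I_1(1)e^{-t}\}$.

## 5. Discussion

Tightness depends on the worst site, whereas estimation risk is an average over sites. For phases, the relaxation is therefore asymptotically minimax but not tight throughout the range $\sqrt{n/\log n}\ll\sigma\ll\sqrt n$.

The results assume fixed $d$, Gaussian noise and a complete set of comparisons. They do not cover bounded $\lambda$, where consistent estimation is impossible. Growing $d$ and incomplete comparison graphs would require further arguments.

## References

Bandeira, A. S. (2018). Random Laplacian matrices and convex relaxations. *Found. Comput. Math.* **18**, 345–379.

Bandeira, A. S., Boumal, N. and Singer, A. (2017). Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. *Math. Program.* **163**, 145–167.

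Bandeira, A. S., Khoo, Y. and Singer, A. (2014). Open problem: Tightness of maximum likelihood semidefinite relaxations. *Proceedings of COLT*.

Bhatia, R. (1997). *Matrix Analysis*. Springer.

Bray, A. J. and Moore, M. A. (1981). Metastable states, internal field distributions and magnetic excitations in spin glasses. *J. Phys. C* **14**, 2629.

Gao, C. and Zhang, A. Y. (2022). SDP achieves exact minimax optimality in phase synchronization. *IEEE Trans. Inform. Theory* **68**, 5374–5390.

Javanmard, A., Montanari, A. and Ricci-Tersenghi, F. (2016). Phase transitions in semidefinite relaxations. *Proc. Natl. Acad. Sci. USA* **113**, E2218–E2223.

Ling, S. (2022). Improved performance guarantees for orthogonal group synchronization via generalized power method. *SIAM J. Optim.* **32**, 1018–1048.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* **1206**, 167–241.

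Singer, A. (2011). Angular synchronization by eigenvectors and semidefinite programming. *Appl. Comput. Harmon. Anal.* **30**, 20–36.

Thouless, D. J., Anderson, P. W. and Palmer, R. G. (1977). Solution of "Solvable model of a spin glass". *Philos. Mag.* **35**, 593–601.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Xu, C., Yang, Y. and Wood, A. T. A. (2026). Fairness-regularized principal component analysis. arXiv preprint.

Zhang, A. Y. (2024). Tightness of SDP and Burer–Monteiro factorization for phase synchronization in high-noise regime. arXiv preprint.

Zhong, Y. and Boumal, N. (2018). Near-optimal bounds for phase synchronization. *SIAM J. Optim.* **28**, 989–1016.

---

# Supplementary Material

## S.1. Overview and auxiliary results

Sections S.2–S.4 prove the results of Sections 2–4 in order. Throughout, $n$ and $\lambda$ are sufficiently large. Statements about $\hat x$ hold for every MLE, because they are deterministic consequences of events that do not involve $\hat x$.

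We use four standard facts. The second is from Pisier (1986), and the others can be found in Vershynin (2018) or are classical. Let $\gamma$ be a real standard Gaussian vector.

- **(T1)** If $F$ is $b$-Lipschitz, then $\mathbb P\{F(\gamma)\ge\mathbb EF+t\}\le e^{-t^2/(2b^2)}$.
- **(T2)** If $F$ is $C^1$ with polynomially bounded gradient and $q\ge2$, then $\|F(\gamma)-\mathbb EF\|_{L^q}\le C\sqrt q\,\bigl\||\nabla F(\gamma)|\bigr\|_{L^q}$.
- **(T3)** Let $Z$ be a centered Gaussian process on a ball of radius $\eta$ in fixed dimension, vanishing at the center. Suppose its increments have standard deviation at most $b|\theta-\theta'|$. Then $\mathbb P\{\sup|Z|>Cb\eta(1+t)\}\le2e^{-t^2}$.
- **(T4)** For $a\le b$, the singular values of an $a\times b$ standard Gaussian matrix lie within $C(\sqrt a+t)$ of $\sqrt b$ with probability at least $1-2e^{-t^2}$. An $m\times m$ GOE or GUE matrix with unit off-diagonal variance has expected norm $(2+o(1))\sqrt m$.

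**Lemma S1 (Noise bounds).** *We have $\mathbb P(\|G\|>K_0)\le Ce^{-cn}$. Whp, for all nonempty $S$ with $|S|\le n/2$,*

$$
\|G_{SS}\|\le C\omega(|S|),\qquad \|G_{SS^c}G_{S^cS}-dI\|\le C\omega(|S|).
$$

*Proof.* Adding independent centered diagonal blocks turns $W$ into a GOE or GUE matrix. By Jensen's inequality and (T4), $\mathbb E\|G\|\le2\sqrt d+o(1)$ and $\mathbb E\|G_{SS}\|\le C\sqrt{|S|/n}$. The first claim follows from (T1).

For a fixed set of size $k$, (T1) and (T4) give both displayed bounds with failure probability at most $C(en/k)^{-2k}$. There are at most $(en/k)^k$ such sets, and $\sum_{k\le n}(en/k)^{-k}\to0$. ∎

Put $\ell(f)=4/\max\{s(f),2K\}$ and $D_0[w]=(w-w^*)/(2\lambda)$. All differentials are real-linear maps.

**Lemma S2 (The regularized polar map).** *The map $\psi$ is $C^1$ and has the following properties.*

*(a) $\|\psi(f')-\psi(f)\|_F\le\ell(f)\|f'-f\|_F$.*

*(b) If $f'=HU$ with $H\succeq0$ and $U\in\mathbb G$, and if $s(f)\ge K$, then $\|U-\psi(f)\|_F\le2\|f'-f\|_F/s(f)$.*

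*(c) $\ell(f)^2+\|d\psi(f)-D_0\|\le C\lambda^{-2}(1+\|f-\lambda I\|_F^2)$.*

*Proof.* The dilation of $f$ is the Hermitian matrix $\begin{pmatrix}0&f\\f^*&0\end{pmatrix}$. Its eigenvalues are plus and minus the singular values of $f$. Applying $\varphi$ to it gives the dilation of $\psi(f)$. Hence $\psi$ is $C^1$ (Bhatia, 1997, Section V.3).

For orthonormal bases $(p_k)$ and $(q_l)$ and real coefficients,

$$
\Bigl\|\sum_ka_kp_kp_k^*-\sum_lb_lq_lq_l^*\Bigr\|_F^2=\sum_{k,l}|a_k-b_l|^2|p_k^*q_l|^2 .
$$

So (a) reduces to $|\varphi(a)-\varphi(b)|\le4|a-b|/\max\{|b|,2K\}$. For $|b|\le2K$ this is the Lipschitz bound on $\varphi$. For $|b|>2K$, either $\varphi(a)=\varphi(b)$ or $|a-b|\ge|b|/2$.

For (b), diagonalize $H$. The dilations of $f'$ and $U$ then have a common eigenbasis, with eigenvalues $a$ and $\epsilon\in\{\pm1\}$ satisfying $\epsilon a\ge0$. The claim follows from $|\epsilon-\operatorname{sgn}b|\le2|a-b|/|b|$.

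For (c), first suppose $\|f-\lambda I\|_F\le\lambda/2$. Then $\ell(f)\le8/\lambda$, and near $f$ the map $\psi$ is the polar factor. The polar factor is invariant under positive scaling and smooth on $\{\|f-I\|_F\le1/2\}$, with differential $w\mapsto(w-w^*)/2$ at $I$. Hence $\|d\psi(f)-D_0\|\le C\lambda^{-2}\|f-\lambda I\|_F$. If instead $\|f-\lambda I\|_F>\lambda/2$, it suffices to note that the left side of (c) is bounded. ∎

**Lemma S3 (Stability of the fixed points).** *Suppose $\|G^S\|\le K_0$.*

*(a) $\mathcal X^S$ is well defined, $C^1$ and $C$-Lipschitz in Frobenius norm.*

*(b) If $T\supseteq S$, then $\|x^S(\theta)-x^T(\theta)\|_F\le C\sqrt{|T|}$.*

*(c) For $\theta,\theta'\in\Theta$, we have $\|x^S(\theta)-x^S(\theta')\|_F\le C\sqrt n\,\|\theta-\theta'\|_F/\lambda$.*

*Proof.* The map $x\mapsto\psi(a+G^Sx)$ is a contraction with constant $2K_0/K=1/4$. Together with the implicit function theorem, this gives (a).

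The restriction of $x^S(\theta)$ to $T^c$ equals $\mathcal X^T(\mathbf 1\theta+G_{T^cT}x^S_T(\theta))$. The added field has Frobenius norm at most $K_0\sqrt{d|T|}$, which gives (b).

For (c), let $f_l$ be the fields at $\theta$, so that $\sum_l\|f_l-\lambda I\|_F^2\le Cn$. By Lemma S2(a), the difference $\Delta$ of the two fixed points satisfies

$$
\|\Delta\|_F\le\Bigl(\sum_l\ell(f_l)^2\Bigr)^{1/2}\|\theta-\theta'\|_F+\tfrac14\|\Delta\|_F .
$$

Lemma S2(c) bounds the sum by $Cn/\lambda^2$. ∎

## S.2. Proofs for Section 2: Spectral Characterization

*Proof of Proposition 1.* Put $F_i=\sum_{j\ne i}Y_{ij}\hat x_j$. The block $\hat x_i$ maximizes $\operatorname{Re}\operatorname{tr}(F_iU^*)$ over $U\in\mathbb G$, and this maximum is the trace norm of $F_i$. Hence $F_i\hat x_i^*\succeq0$, and $\Lambda_i=F_i\hat x_i^*+(\lambda/n)I\succeq0$. The identity $\Lambda\hat x=Y\hat x$ holds by definition.

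(a) The identity matrix is strictly feasible for (2.1). By strong duality, there is a block-diagonal $Z\succeq Y$ whose trace is the optimal value. Tightness gives $\operatorname{tr}\{\hat x^*(Z-Y)\hat x\}=0$, so $Z\hat x=Y\hat x$ and $Z=\Lambda$. Therefore $\Lambda\succeq Y\succeq G$.

(b) The form $\Lambda-Y$ is positive definite on the orthogonal complement of the range of $\mathbf 1$. It therefore has at least $nd-d$ positive eigenvalues. It also annihilates the $d$ columns of $\hat x$, so it is positive semidefinite with kernel $\operatorname{ran}\hat x$. For feasible $X$,

$$
\operatorname{tr}(YX)=\operatorname{tr}\Lambda-\operatorname{tr}\{(\Lambda-Y)X\}\le\operatorname{tr}\Lambda .
$$

Equality holds exactly when $X=\hat xR\hat x^*$ for some $R$. The constraint $X_{11}=I$ then forces $R=I$. ∎

## S.3. Proofs for Section 3: Local Theory for the Dual Weights

### S.3.1. Localization

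*Proof of Proposition 2.* We work on the event $\|G\|\le K_0$.

**Step 1: the mean field.** Since $\hat m$ is Hermitian,

$$
I-\hat m=\frac1{2n}(\hat x-\mathbf 1)^*(\hat x-\mathbf 1).\tag{S.1}
$$

Also $0\preceq\hat m\preceq I$, so $\operatorname{tr}\hat m\ge\|\hat m\|_F^2$. Comparing the objective at $\hat x$ and at $\mathbf 1$ gives

$$
\frac\lambda2\|\hat x-\mathbf 1\|_F^2\le\lambda n(d-\|\hat m\|_F^2)\le\operatorname{tr}(\hat x^*G\hat x-\mathbf 1^*G\mathbf 1)\le2K_0\sqrt{nd}\,\|\hat x-\mathbf 1\|_F .
$$

Thus $\|\hat x-\mathbf 1\|_F\le C\sqrt n/\lambda$, and (S.1) gives $\|\hat\theta-\lambda I\|_F\le C/\lambda$. With $b=G\mathbf 1$, it follows that

$$
\|\hat f-\lambda\mathbf 1-b\|_F\le C\sqrt n/\lambda,\qquad \|\hat f-\lambda\mathbf 1\|_F^2\le Cn.\tag{S.2}
$$

Put $\tau_l=D_0[b_l]$. We claim that

$$
\|\hat x_l-I-\tau_l\|_F\le\frac C\lambda\|\hat f_l-\lambda I-b_l\|_F+\frac C{\lambda^2}\|b_l\|_F^2 .\tag{S.3}
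$$

If $\|b_l\|_F\le\lambda/2$, compare $\hat x_l$ with $\psi(\lambda I+b_l)$ using Lemma S2(b), and expand the polar factor at $I$. If $\|b_l\|_F>\lambda/2$, the last term alone dominates the left side.

The stack $b$ is the image of a standard Gaussian vector under a linear map of bounded norm. By (T2), the average over $l$ of any fixed polynomial in $b_l$ has variance $O(1/n)$. Each $b_l$ is $\sqrt{1-1/n}$ times a standard Gaussian matrix $g$, and $\mathbb E(g-g^*)^*(g-g^*)=2d_*I$. By Chebyshev's inequality, whp

$$
\sum_l\|b_l\|_F^4\le Cn,\qquad \frac1n\tau^*\tau=\frac{d_*}{2\lambda^2}I+O(\lambda^{-2}n^{-1/4}).
$$

Now (S.2) and (S.3) give $\|\hat x-\mathbf 1-\tau\|_F\le C\sqrt n/\lambda^2$. Substitution into (S.1) yields

$$
\hat m=\Bigl(1-\frac{d_*}{4\lambda^2}\Bigr)I+O(\lambda^{-3}+\lambda^{-2}n^{-1/4}).
$$

Hence $\hat\theta\in\Theta$ if $C_1$ is large enough.

**Step 2: dependence of the cavity fields on $\theta$.** Condition on $G^{\{j\}}$, with $\|G^{\{j\}}\|\le K_0$. Then $h_j(\theta)-\theta$ is a centered Gaussian process. By Lemma S3(c), its increments have standard deviation at most $C\|\theta-\theta'\|_F/\lambda$. Apply (T3) to each coordinate with $t=2\lambda$. For a suitable $C_2$, the set

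$$
E_1=\Bigl\{j:\sup_{\theta\in\Theta}\|h_j(\theta)-h_j(\theta_0I)\|_F>C_2\eta\Bigr\}
$$

satisfies

$$
\mathbb P(j\in E_1,\ \|G\|\le K_0)\le e^{-2L}.\tag{S.4}
$$

**Step 3: the size of $B$.** Lemma S3(b) gives $\|f_j(\theta)-h_j(\theta)\|_F\le C$. So $j\in B\setminus E_1$ implies $s(h_j(\theta_0I))\le C$, and hence $\|h_j(\theta_0I)-\theta_0I\|\ge\lambda-C$.

Conditionally on $G^{\{j\}}$, the matrix $h_j(\theta_0I)-\theta_0I$ has the law of $gQ_{\{j\}}^{1/2}$, whose norm is at most $\|g\|$. By (T1), the last event has probability at most $e^{-L+C\lambda}$. Together with (S.4) and Markov's inequality, this gives $|B|\le ne^{-0.95L}$ whp.

**Step 4: comparison with the MLE.** Write $x=x(\hat\theta)$ and $f=f(\hat\theta)$, so that $\hat f-f=G(\hat x-x)$. Use Lemma S2(b) outside $B$ and the bound $\|\hat x_j-x_j\|_F\le2\sqrt d$ on $B$. This gives

$$
\|\hat x-x\|_F\le\tfrac18\|\hat x-x\|_F+2\sqrt{d|B|}.
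$$

Hence $\|\hat f-f\|_F\le3K_0\sqrt{d|B|}$. Every $j\in\hat S\setminus B$ has $s(f_j)>2K$ and $s(\hat f_j)<K$, so $\|\hat f_j-f_j\|_F>K$. Therefore $|\hat S|\le(d+1)|B|\le ne^{-0.9L}$. ∎

### S.3.2. Response under the group constraint

*Proof of Proposition 3.* First fix $\theta$, $u$ and a set $S$ of size $k\le n/\lambda$. Condition on $G^S$, with $\|G^S\|\le K_0$. The matrix $A=G_{SS^c}$ is $n^{-1/2}$ times a standard Gaussian matrix, independent of $G^S$. Define

$$
R(A)=A\bigl\{\mathcal X^S(\mathbf 1\theta+A^*u)-\mathcal X^S(\mathbf 1\theta)\bigr\}.
$$

Then $F^S(\theta,u)=h^S(\theta)+R(A)+G_{SS}u$.

**Step 1: the mean of $R$.** Let $y=\mathcal X^S(\mathbf 1\theta+A^*u)$, with fields $f=\mathbf 1\theta+A^*u+G^Sy$. Let $D$ be the block-diagonal map with blocks $D_l=d\psi(f_l)$. The differential of $\mathcal X^S$ at this point is

$$
J=(I-DG^S)^{-1}D=D+DG^S(I-DG^S)^{-1}D .
$$

Its diagonal blocks satisfy $\|J_{ll}-D_l\|\le C\|D_l\|^2\le C\ell(f_l)^2$. Since $\sum_l\|f_l-\lambda I\|_F^2\le Cn(1+\|A\|^2)$, Lemma S2(c) gives

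$$
\frac1n\sum_{l\notin S}\mathbb E\|J_{ll}-D_0\|\le C\lambda^{-2}.\tag{S.5}
$$

Let $(M_\alpha)$ be the standard real orthonormal basis of $\mathbb F^{d\times d}$, divided by $\sqrt\beta$. Then $A_{il}=n^{-1/2}\sum_\alpha\gamma_{il\alpha}M_\alpha$ with independent real standard Gaussians $\gamma_{il\alpha}$. The block $A_{il}$ enters $A^*u$ only at site $l$, through $A_{il}^*u_i$. Gaussian integration by parts therefore gives

$$
\mathbb ER_i=\frac1n\sum_{l\notin S}\sum_\alpha M_\alpha\,\mathbb EJ_{ll}[M_\alpha^*u_i].
$$

We have $\sum_\alpha M_\alpha M_\alpha^*=dI$. The sum $\sum_\alpha M_\alpha u_i^*M_\alpha$ equals $u_i$ over $\mathbb R$ and $0$ over $\mathbb C$. Hence $\sum_\alpha M_\alpha D_0[M_\alpha^*u_i]=\kappa u_i$. By (S.5) and $k/n\le1/\lambda$,

$$
\|\mathbb ER_i-\kappa u_i\|_F\le C\lambda^{-2}.\tag{S.6}
$$

**Step 2: fluctuations.** Lemma S3(a) and $\|u\|_F\le\sqrt{kd}$ give

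$$
\|dR(A)[\Delta]\|_F\le C\sqrt k\,\|A\|\,\|\Delta\|_F .
$$

Let $v$ be a stack of unit Frobenius norm. By (T2) and (T4),

$$
\bigl\|\operatorname{Re}\langle v,R-\mathbb ER\rangle\bigr\|_{L^q}\le C\sqrt{kq/n}\,\bigl(1+\sqrt{q/n}\bigr).
$$

Take $q=C_3k\log(en/k)$, which is at most $C_3n$. By Markov's inequality, with probability at least $1-e^{-q}$,

$$
|\operatorname{Re}\langle v,R-\mathbb ER\rangle|\le C'\sqrt k\,\omega(k),\tag{S.7}
$$

where $C'$ depends on $C_3$.

**Step 3: uniformity.** Take a $1/2$-net for $v$, a $\sqrt{k/n}$-net for each block of $u$, and a $1/n$-net of $\Theta$. The logarithm of the number of choices of $S$ and of net points is at most $Ck\log(en/k)$. Choose $C_3$ large and sum over $k$. Whp, (S.7) holds for all these choices, and so $\|R-\mathbb ER\|_F\le C\sqrt k\,\omega(k)$ at every net point $(\theta,u)$.

On the event $\|G\|\le K_0$, passing from $(\theta,u)$ to the nearest net point changes $R-\kappa u$ by at most

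$$
C\sqrt k\sqrt{k/n}+Cn^{-1/2}\le C\sqrt k\,\omega(k).
$$

Lemma S1 also gives $\|G_{SS}u\|_F\le C\sqrt k\,\omega(k)$. Let $a_i$ be the error in (S.6) at the net point, and put all remaining terms into $r$. ∎

### S.3.3. Response in the relaxation

*Proof of Proposition 4.* Work on the events of Lemma S1 and Proposition 2. Put $S=\hat S$, $P=\Lambda_{S^cS^c}$ and $A=G_{SS^c}$. Since $P\succeq KI$, we have $P-G^S\succeq7K_0I$. The Schur complement is

$$
\Lambda_{SS}-G_{SS}-A(P-G^S)^{-1}A^* ,
$$

and $\|G_{SS}\|\le C\omega(ne^{-0.9L})=o(1/\lambda)$.

Let $T=\{l\notin S:\|\Lambda_l-\lambda I\|>\lambda^{3/4}\}$. The eigenvalues of $\Lambda_l$ are the singular values of $\hat f_l$, so (S.2) gives $|S\cup T|\le Cn\lambda^{-3/2}$. For a unit vector $v$, put $w=A^*v$. Lemma S1, applied to $S$ and to $S\cup T$, gives

$$
|w|^2=d+o(1),\qquad |w_T|^2\le C\lambda^{-3/2}\log\lambda=o(1/\lambda),
$$

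uniformly in $v$. Consequently,

$$
w^*P^{-1}w=\frac{d+o(1)}\lambda,\qquad |P^{-1}w|^2\le C\lambda^{-2}+C|w_T|^2=o(1/\lambda).
$$

Finally,

$$
(P-G^S)^{-1}=P^{-1}+P^{-1}\bigl\{G^S+G^S(P-G^S)^{-1}G^S\bigr\}P^{-1},
$$

and the matrix in braces has bounded norm. Hence $w^*(P-G^S)^{-1}w=(d+o(1))/\lambda$ uniformly in $v$. ∎

## S.4. Proofs for Section 4: The Tightness Threshold

### S.4.1. Reduction to Gaussian fields

*Proof of Proposition 5.* Work on the events of Propositions 2–4 and on $\|G\|\le K_0$.

**Step 1: the added Gaussian term is negligible.** At $\theta_0I$, removing site $j$ changes the stack of fields by at most $C$ in Frobenius norm, by Lemma S3(b). Thus at most $|B|+C$ blocks of $x^{\{j\}}(\theta_0I)$ lie outside $\mathbb G$. Using Assumption 1,

$$
\|I-Q_{\{j\}}\|\le(|B|+C)/n\le Ce^{-0.9L}.
$$

Let $E_2=\{j:\|\xi_j\|_F>e^{0.4L}\}$. Each site belongs to $E_2$ with probability at most $e^{-2L}$. By (S.4) and Markov's inequality, $|E_1\cup E_2|\le ne^{-1.7L}$ whp. Uniformly over $j\notin E_1\cup E_2$,

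$$
h_j(\hat\theta)=\tilde h_j+o(1/\lambda).
$$

Also $f_j(\hat\theta)=F^{\{j\}}(\hat\theta,x_j(\hat\theta))$, and $\omega(1)=o(1/\lambda)$. Proposition 3 therefore gives

$$
f_j(\hat\theta)-\kappa x_j(\hat\theta)=\tilde h_j+o(1/\lambda),\qquad j\notin E_1\cup E_2.\tag{S.8}
$$

**Step 2: the weights on $S=\hat S$.** For $l\notin S$ we have $\hat x_l=\psi(\hat f_l)$. By uniqueness of the fixed point,

$$
\hat f_S=F^S(\hat\theta,\hat x_S),\qquad f_S(\hat\theta)=F^S(\hat\theta,x_S(\hat\theta)).
$$

Apply Proposition 3 to both expressions. Let $E_3\subseteq S$ be the set of sites at which either remainder $r_j$ exceeds $\lambda^{-2}$ in Frobenius norm. (If $S$ is empty, so is $E_3$.) Then

$$
|E_3|\le C\lambda^4|S|\,\omega(|S|)^2\le C\lambda^6ne^{-1.8L}.
$$

So $E=E_1\cup E_2\cup E_3$ has at most $ne^{-1.5L}$ elements.

The cavity field $h_j^S(\hat\theta)$ cancels when the two expansions are subtracted. Combining the result with (S.8) gives

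$$
(\Lambda_j-\kappa I)\hat x_j=\tilde h_j+o(1/\lambda),\qquad j\in S\setminus E.\tag{S.9}
$$

The singular values of the left side are the numbers $|\nu-\kappa|$, where $\nu$ ranges over the eigenvalues of $\Lambda_j$.

**Step 3: proof of (a).** There is a site $j\notin E$ with $s(\tilde h_j)\le(\rho_*-\delta)/\lambda$. By (S.8), $j\in B\subseteq S$. By (S.9), $\Lambda_j$ has an eigenvalue at most

$$
\kappa+\frac{\rho_*-\delta+o(1)}\lambda=\frac{d-\delta+o(1)}\lambda .
$$

By Proposition 4, $\Lambda-G$ is not positive semidefinite. Proposition 1(a) then rules out tightness.

**Step 4: proof of (b).** Here $E$ is empty. By (S.9), every eigenvalue $\nu$ of every $\Lambda_j$ with $j\in S$ satisfies $|\nu-\kappa|\ge(\rho_*+\delta/2)/\lambda$. Since $\nu\ge0$ and $\kappa\le\rho_*/\lambda$, the difference $\nu-\kappa$ cannot be negative. Hence $\nu\ge(d+\delta/2)/\lambda$, and Proposition 4 gives $\Lambda-G\succ0$. ∎

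### S.4.2. Counting small fields

*Proof of Proposition 6.*

**Step 1: coordinates.** Almost every $h\in\mathbb F^{d\times d}$ has a simple smallest singular value. Write $h=uzv^*+h'$, where:

- $u$ and $v$ are unit vectors spanning its left and right singular lines;
- $z\in\mathbb F$ satisfies $|z|=s(h)$;
- $h':v^\perp\to u^\perp$ satisfies $s(h')>|z|$.

In these coordinates Lebesgue measure is

$$
dh=\det(h'^*h'-|z|^2I)^\beta\,dz\,dh'\,d[u]\,d[v].
$$

Here $d[u]$ is the Riemannian volume on the projective space of $\mathbb F^d$, of total mass $V=\pi^{\beta(d-1)/2}\Gamma(\beta/2)/\Gamma(\beta d/2)$.

To check the Jacobian, use invariance to take $u=v=e_1$, $z$ real and $h'=\operatorname{diag}(s_2,\dots,s_d)$. Moving $u$ by $ae_j$ and $v$ by $be_j$ changes the $(j,1)$ entry by $za-s_jb$ and the $(1,j)$ entry by $\overline{zb-s_ja}$. This real-linear map has determinant of modulus $(s_j^2-z^2)^\beta$. When $d=1$, the variables $u,v,h'$ are absent.

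**Step 2: the tail.** Choose representatives with $\chi=u^*v\ge0$. The compression $\Pi:v^\perp\to u^\perp$ of the identity has singular values $1,\dots,1,\chi$. Moreover,

$$
\|h-\theta_0I\|_F^2=\|h'-\theta_0\Pi\|_F^2+|z|^2-2\theta_0\chi\operatorname{Re}z+\theta_0^2+\theta_0^2(1-\chi^2).
$$

It follows that

$$
p(\rho)=V\Bigl(\frac\beta{2\pi}\Bigr)^{\beta(2d-1)/2}e^{-\beta\theta_0^2/2}
\int e^{-\beta\theta_0^2(1-\chi^2)/2}\int_{|z|\le\rho/\lambda}e^{\beta\theta_0\chi\operatorname{Re}z-\beta|z|^2/2}\,\Xi\,dz\,d[u],
$$

where

$$
\Xi=\mathbb E\bigl[\det(h'^*h'-|z|^2I)^\beta\,;\ s(h')>|z|\bigr]
$$

and $h'-\theta_0\Pi$ is standard Gaussian.

We always have $0\le\Xi\le C\theta_0^{2\beta(d-1)}$. Also $\Xi/\theta_0^{2\beta(d-1)}\to1$ uniformly for $|z|\le\rho/\lambda$ and $1-\chi\le1/\theta_0$. The remaining values of $\chi$ contribute a negligible amount, because there the weight is at most $e^{-\beta\theta_0/2}$.

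Since $\chi$ is the cosine of the distance from $[u]$ to $[v]$, Laplace's method gives

$$
\int e^{-\beta\theta_0^2(1-\chi^2)/2}\,d[u]\sim\Bigl(\frac{2\pi}{\beta\theta_0^2}\Bigr)^{\beta(d-1)/2}.
$$

Substitute $z=w/\lambda$ and use $\theta_0^2=\lambda^2-d_*/2+o(1)$. We obtain

$$
p(\rho)\sim V\Bigl(\frac\beta{2\pi}\Bigr)^{\beta d/2}e^{\beta d_*/4}\,\lambda^{\beta(d-2)}e^{-L}\int_{|w|\le\rho}e^{\beta\operatorname{Re}w}\,dw .
$$

The last integral is $2\sinh\rho$ over $\mathbb R$ and $\pi\rho\,\mathcal I_1(2\rho)$ over $\mathbb C$. This proves (4.1). Since $p$ is monotone and $c$ is continuous, we also have $p(\rho+o(1))\sim p(\rho)$.

**Step 3: factorial moments.** Fix a set $T$ of $q$ sites. In this step constants may depend on $q$, and all fixed points are evaluated at $\theta_0I$. Put

$$
\tilde h_j^T=h_j^T+\xi_j(I-Q_T)^{1/2},\qquad j\in T .
$$

Conditionally on $G^T$, the rows of $h_j^T-\theta_0I$ are independent Gaussian vectors with covariance $Q_T$. Different sites use disjoint blocks of $G$. Hence the matrices $\tilde h_j^T$, $j\in T$, are independent copies of $\theta_0I+g$.

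For $j\in T$,

$$
h_j-h_j^T=\sum_{l\ne j}G_{jl}\bigl(x_l^{\{j\}}-x_l^T\bigr).
$$

Both fixed points are functions of $G^{\{j\}}$. When $\|G^{\{j\}}\|\le K_0$, they differ by at most $C$ in Frobenius norm, by Lemma S3(b). The sum is then conditionally Gaussian with variance at most $C/n$.

On the same event, $\|Q_{\{j\}}-Q_T\|\le Cn^{-1/2}$. For positive semidefinite matrices, $\|P^{1/2}-P'^{1/2}\|\le\|P-P'\|^{1/2}$ (Bhatia, 1997, Section X.1). It follows that

$$
\mathbb P\Bigl\{\max_{j\in T}\|\tilde h_j-\tilde h_j^T\|_F>n^{-1/8}\Bigr\}\le C\exp(-cn^{1/4}).
$$

Under Assumption 1, $n^{-1/8}=o(1/\lambda)$ and $p(\rho)\ge n^{-2}$. The probability that every site of $T$ is counted by $N(\rho)$ is therefore $(1+o(1))p(\rho)^q$. Summing over ordered $q$-tuples of distinct sites finishes the proof. ∎

### S.4.3. The probability of tightness

*Proof of Theorem 1.* It suffices to consider subsequences along which $\mu_n\to\mu\in[0,\infty]$ and Assumption 1 either always holds or always fails.

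If Assumption 1 fails, then $n<e^{0.9L}$ and $\mu=0$. By Proposition 2, $\hat S$ is empty whp, so $\Lambda-G\succeq(K-K_0)I$. Proposition 1(b) gives the conclusion. Suppose from now on that Assumption 1 holds.

If $\mu=\infty$, take $\rho=\rho_*/2$. Then $np(\rho)\to\infty$. The first two factorial moments and Chebyshev's inequality give $N(\rho)\ge np(\rho)/2$ whp. By (4.1) this exceeds $ne^{-1.5L}$. Proposition 5(a) shows that the probability of tightness tends to zero.

If $\mu<\infty$, then $ne^{-1.5L}\to0$. By Proposition 6 and the method of moments, $N(\rho)$ converges in law to a Poisson variable with mean $\mu\,c(\rho)/c(\rho_*)$. Propositions 1 and 5 give

$$
e^{-\mu c(\rho_*+\delta)/c(\rho_*)}\le\liminf\mathbb P(\hat x\hat x^*\text{ is the unique solution})\le\limsup\mathbb P(\text{tight})\le e^{-\mu c(\rho_*-\delta)/c(\rho_*)} .
$$

Letting $\delta\downarrow0$ proves both assertions. ∎

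*Proof of Corollary 1.* We have $L=(\sigma_c/\sigma)^2\log n$ and $\lambda^2=2L/\beta$. Hence $\mu_n\to0$ in (a) and $\mu_n\to\infty$ in (b). In (c), $\lambda^2\sim(2/\beta)\log n$, so $\mu_n\to c(\rho_*)(2/\beta)^{\beta(d-2)/2}e^{-t}$. Each statement now follows from Theorem 1. ∎
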